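\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{ }

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\HH}{\mathbb H}

\title{Knebusch's Norm Principle for inseparable extensions of semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Knebusch's Norm Principle for finite free extensions of arbitrary
semi-local rings, under a condition at the primes of characteristic 2 which
allows inseparable residue extensions with any number of generators.
The condition is automatic for complete intersections, for extensions of
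degree less than 48, and for Pfister neighbors.
As an application we obtain transfers for the cokernel of the spinor norm.
\end{abstract}

\section{Introduction}

Let $q$ be a non-singular quadratic form over a semi-local ring $R$, and let
$S/R$ be a finite free extension. The Norm Principle asserts that the norm of
an invertible value of $q$ over $S$ is a product of values of $q$ over $R$.
For fields it is due to Knebusch \cite{Kn}. Zainoulline \cite{Za} proved it for
simple extensions of local domains of residue characteristic 0 and, in a later
version, for finite extensions of regular semi-local $\mathbb Q$-algebras.
Ojanguren, Panin and Zainoulline \cite{OPZ} treated \'etale extensions of
Noetherian semi-local domains with infinite residue fields of characteristic
different from 2. Recently Gille and Neher \cite{GN} settled the case of
\'etale extensions of arbitrary semi-local rings.

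Here we consider extensions which need be neither simple nor \'etale.
Our main result is Theorem \ref{main}. It says that the Norm Principle holds
for $S/R$ if, at each prime of $S$ containing 2, with residue field extension
$L/k$, at least one of the following is true:
\begin{itemize}
\item[(a)] the fiber of $S/R$ is a complete intersection at this prime;
\item[(b)] the compositum $kL^2$ is a simple extension of $k$;
\item[(c)] the form $q_k$ is isotropic or a Pfister neighbor.
\end{itemize}
There is no other assumption on $R$ or $S$. In particular, $L/k$ may be any
extension of exponent one, and for a Pfister neighbor the Norm Principle holds
for all $S/R$. We have not been able to remove the hypothesis entirely. The
first case left open has degree 48 (see \ref{cases} and \ref{open}).

The proof starts from the theorem of Gille and Neher. Specialization arguments
reduce the problem to a statement about a characteristic polynomial over a
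henselian ring (Proposition \ref{locglob}). The difficult case is that of a
non-simple residue extension, since $q$ may become isotropic over $L$ and over
none of its simple subextensions. We then use a theorem of Hoffmann to embed
$q$ into a form $\phi$ of less than twice its rank which is hyperbolic over
$L$. Linear algebra over quaternion algebras shows that norms are similarity
factors of $\phi$. Since any two copies of $q$ inside $\phi$ meet, such a
factor is a product of two values of $q$. Flatness is essential: without it
the Norm Principle is false even under (b) (see \ref{nonflat}).

\section{Values of quadratic forms over semi-local rings}

\begin{ntt}
We fix a semi-local commutative ring $R$, not necessarily Noetherian, and a
quadratic form $q$ with polar form $b$ on a free module $V$ of rank $m\geq2$.
(In rank one the Norm Principle is obvious.) All rings below are $R$-algebras,
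and a subscript denotes base change.

A form is \emph{regular} if its polar form is unimodular. We assume that $q$ is
\emph{non-singular}: over each residue field it is either regular or, in
characteristic 2, the sum of a regular form and $\langle c\rangle$ with
$c\neq0$. By the Chinese Remainder Theorem we can fix $e\in V$ which, modulo
each maximal ideal, is an anisotropic vector of some regular plane.
In particular $q(e)\in R^*$.

We write $\HH$ for the hyperbolic plane and $[1,a]$ for $x^2+xy+ay^2$.
A \emph{Pfister neighbor} over a field is the restriction of a scalar multiple
of a quadratic Pfister form to a subspace of more than half its dimension.
\end{ntt}

\begin{ntt}\label{values}
For a semi-local ring $B$, let $D^0(B)$ and $D^1(B)$ be the sets of products of
an even, respectively odd, number of invertible values of $q_B$. We have
$q(x)^{-1}=q(x/q(x))$ and $u^2=q(ue)q(e)^{-1}$. So $D^0(B)$ is a group
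containing the squares. It is generated by the invertible elements $q(x)q(e)$,
and $D^1(B)=q(e)D^0(B)$.

We say that \emph{the Norm Principle holds} for a finite free extension $T/B$
if $N^T_B(D^0(T))\subset D^0(B)$. If it holds for $T_1\times T_2$, then it
holds for $T_1$, because $D^0(T_1)\times\{1\}\subset D^0(T_1\times T_2)$.
\end{ntt}

\begin{ntt}\label{isot}
The form $q_B$ is \emph{isotropic} if $q(x)=0$ for some unimodular vector $x$.
In this case there is $y$ with $b(x,y)=1$, and $q(ax+y)=a+q(y)$ for all
$a\in B$. Hence $D^0(B)=B^*$. Over a henselian local ring, $q$ is isotropic as
soon as it is isotropic over the residue field.
\end{ntt}

\begin{ntt}
A polynomial in $X=(X_1,\dots,X_r)$ over $B$ is \emph{primitive} if its
coefficients generate the unit ideal. This is so if it takes an invertible
value. Primitive polynomials are not zero divisors, and $B(X)$ denotes the
localization of $B[X]$ at all of them. This ring is functorial in $B$, and
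$B(X,X')=B(X)(X')$. If $B$ is semi-local, so is $B(X)$, with residue fields
$(B/\m)(X)$.
\end{ntt}

We will use the following two known theorems.

\begin{thm}[Gille--Neher {\cite{GN}}]\label{etale}
The Norm Principle holds for finite \'etale extensions of semi-local rings.
\end{thm}

\begin{thm}\label{fields}
Let $L/F$ be a finite purely inseparable extension of fields of
characteristic $2$.
\begin{itemize}
\item[(1)] {\rm(Hoffmann \cite{Ho})} If $L^2\subset F$, then for every regular
quadratic form $\psi$ over $F$ the anisotropic part of $\psi_L$ is defined
over $F$.
\item[(2)] {\rm(Laghribi \cite{Lg} if $L^2\subset F$, Sobiech \cite{So} in
general)} A regular quadratic form over $F$ which is hyperbolic over $L$ is
Witt equivalent to a sum of scalar multiples of norm forms of quaternion
$F$-algebras split by $L$.
\end{itemize}
\end{thm}

The general case of (2) is needed only for Pfister neighbors.

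\section{Some specialization arguments}

In this section $A$ and $B$ are semi-local rings. We begin with a variant of
the usual argument by Weil reciprocity.

\begin{lemma}\label{spec}
Let $P\in B[X_1,\dots,X_r]$ and $a\in B^r$. If $P\in D^0(B(X))$ and
$P(a)\in B^*$, then $P(a)\in D^0(B)$.
\end{lemma}

\begin{proof}
Specializing one variable at a time and translating, we may assume $r=1$ and
$a=0$. Put $u=P(0)$ and $M=u^{-1}Y^{2l}P(1/Y)$, where $2l>\deg P$. Then $M$ is
monic of even degree and $uM\in D^0(B(Y))$. So
$$
uMd^2=q(v_1)\cdots q(v_{2s}),\qquad v_i\in V_{B[Y]},
$$
with $d\in B[Y]$ primitive.

We claim that there is a monic polynomial $F=1+MG$ of odd degree which, modulo
each maximal ideal, is separable and prime to $d$. It suffices to find a monic
$G$ of each large degree over each residue field. Over a finite field we can
take $F$ irreducible, by Dirichlet's theorem for polynomials
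\cite[Theorem 4.8]{Ro}. Over an infinite field choose a monic $G_0$ such that
$\psi=G_0+1/M$ has non-zero derivative. Then $F=M(\psi-c)$ works for all but
finitely many constants $c$.

The algebra $T=B[Y]/(F)$ is \'etale, and $uM\in D^0(T)$. Since $\deg M$ is even
and $F\equiv1 \bmod M$, the symmetry of the resultant gives $N^T_B(M)=1$.
By Theorem \ref{etale}, $u^{\deg F}\in D^0(B)$. Hence $u\in D^0(B)$.
\end{proof}

\begin{lemma}\label{ci}
Let $T=B[y_1,\dots,y_r]/(g_1,\dots,g_r)$, where $g_i-y_i^{d_i}$ has total
degree less than $d_i$. Then $T$ is finite free, and the Norm Principle holds
for $T/B$.
\end{lemma}

\begin{proof}
Choose monic separable polynomials $h_i\in B[y_i]$ of degree $d_i$. Let
$\mathcal T$ be the $B[X]$-algebra defined by the equations $(1-X)g_i+Xh_i$.
Their leading terms are the $y_i^{d_i}$, so $\mathcal T$ is free on the
monomials $y^\alpha$ with $\alpha_i<d_i$. Its discriminant is invertible at
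$X=1$. Hence $\mathcal T$ becomes \'etale over $B(X)$.

Let $x\in V_T$ have invertible value. Lift it to $\tilde x\in V_{\mathcal T}$,
and let $P\in B[X]$ be the norm of $q(\tilde x)q(e)$. Then
$P(0)=N^T_B(q(x)q(e))$ is invertible, so $q(\tilde x)$ is invertible over
$B(X)$. By Theorem \ref{etale}, $P\in D^0(B(X))$. Now apply Lemma \ref{spec}.
\end{proof}

\begin{cor}\label{monic}
If $f\in B[t]$ is monic and $q$ is isotropic over $B[t]/(f)$, then
$f\in D^0(B(t))$.
\end{cor}

\begin{proof}
The element $f(t)$ is the norm of the unit $t-y$ of $B(t)[y]/(f(y))$.
Use \ref{isot} and Lemma \ref{ci}.
\end{proof}

\begin{cor}\label{lci}
Let $A$ be a henselian local ring, and let $S$ be a finite free local
$A$-algebra whose closed fiber is a complete intersection. Then the Norm
Principle holds for $S_B/B$, for every semi-local $A$-algebra $B$.
\end{cor}

\begin{proof}
Write $S=A[y_1,\dots,y_r]/I$. The ideal $I$ is finitely generated. Let $\n$ be
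the maximal ideal containing it. By flatness and Nakayama's lemma, $I_\n$ is
generated by $r$ elements $g_i\in I$. Let $P_i(y_i)\in I$ be the characteristic
polynomial of $y_i$. For large $l$ the elements $g_i+P_i^l$ have the shape
required in Lemma \ref{ci}. They still generate $I_\n$, since
$P_i^l\in\n I$. So $S$ is a localization of the finite algebra which they
define. As $A$ is henselian, it is a direct factor, and we conclude by
\ref{values}.
\end{proof}

The next lemma uses the substitution $X\mapsto sX$ from Quillen's patching
argument \cite{Qu}.

\begin{lemma}\label{scale}
Let $\p$ be a prime of $A$, and let $P\in A[X_1,\dots,X_r]$ with $P(0)=1$.
If $P\in D^0(A_\p(X))$, then $P(sX)\in D^0(A(X))$ for some
$s\in A\setminus\p$.
\end{lemma}

\begin{proof}
First we show that for any semi-local $B$ and any $x,y\in V_B$, the element
$$
E(x,y)=1+b(x,y)+q(x)q(y)
$$
lies in $D^0(B)$ if it is invertible. When $q(x)$ is invertible, this follows
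from $q(x+q(x)y)=q(x)E(x,y)$. In general, replace $x$ by $x+te$ over $B(t)$ and
apply Lemma \ref{spec} at $t=0$.

Let $C$ be the local ring of $A[X]$ at $(\p,X)$. For new variables $X'$ we have
$P(X')\in D^0(C(X'))$. Hence $P\in D^0(C)$ by Lemma \ref{spec}. Clear
denominators and divide the resulting identity by its value at $X=0$. We get
$$
Pd^2=\prod_i q(v_i)/q(v_i(0)),\qquad v_i\in V_{A_\p[X]},
$$
where $d\in A_\p[X]$, $d(0)=1$, and the $q(v_i(0))$ are invertible. After
rescaling $v_i$, we may assume that $v_i(0)$ comes from a vector $x_i\in V_A$.
Put $y_i=(v_i-x_i)/q(x_i)$. Then $y_i(0)=0$ and
$$
Pd^2=\prod_iE(x_i,y_i).
$$
After a substitution $X\mapsto sX$ with $s\notin\p$, we can lift $d$ and the
$y_i$ to $A[X]$, with constant terms $1$ and $0$. After a second such
substitution the identity holds in $A[X]$. All its factors have constant
term 1, so they are invertible in $A(X)$. The first paragraph now applies.
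\end{proof}

We come to the main result of this section. Let $S$ be an $R$-algebra with
basis $\omega_1,\dots,\omega_n$. Let $z=\sum Z_i\omega_i\in S_{R(Z)}$ be its
generic element. We write $N$ for the norm of $S/R$ and of its base changes,
and $A^h$ for the henselization of a local ring $A$.

\begin{prop}\label{locglob}
Assume that $N(1+tz)\in D^0(A^h(t))$ for each of the local rings $A=R_\p(Z)$,
where $\p$ is a prime of $R$. Then $N(S^*)\subset D^0(R)$.
\end{prop}

\begin{proof}
Let $J$ be the set of $s\in R$ such that $N(1+sz)\in D^0(R(Z))$.
By Lemma \ref{spec}, $s\in J$ if and only if
\begin{equation}\tag{$*$}
N(1+sw)\in D^0(B)
\end{equation}
for all semi-local $B$ and all $w\in S_B$ with $1+sw$ invertible. Together with
$$
1+(s+s')z=(1+sz)\bigl(1+s'z(1+sz)^{-1}\bigr),
$$
this shows that $J$ is an ideal. It suffices to prove that $J=R$.

Suppose not. Let $\p$ be a prime minimal over $J$, and put $A=R_\p(Z)$.
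The radical of $JA$ is the maximal ideal $\m$ of $A$. Every element of
$1+JS_A$ is a product of units $1+sw$ with $s\in J$. So by $(*)$,
\begin{equation}\tag{$**$}
N(1+JS_A)\subset D^0(A).
\end{equation}

The ring $A^h$ is a filtered limit of rings $A'_{\m'}$, where $A'=A[y]/(g)$,
the polynomial $g$ is monic with simple root $0$ modulo $\m$, and $\m'=(\m,y)$
(see \cite{Ra}). By hypothesis $N(1+tz)\in D^0(A'_{\m'}(t))$ for one of these
rings. By Lemma \ref{scale} there is $s\in A'\setminus\m'$ such that
$N(1+stz)\in D^0(A'(t))$.

The ring $A'/JA'$ is semi-local of dimension zero, so it is a product of local
rings. Its factor at $\m'$ is free of rank one over $A/JA$. Thus
$A'/JA'=A/JA\times A''$, and $s$ is invertible in the first factor. Choose
$a\in A'$ with $sa\equiv(1,0)$. Then $w'=1+saz\in S_{A'}$ is congruent to
$(1+z,1)$, so it is invertible. By Lemma \ref{spec}, $N(w')\in D^0(A')$.

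Let $w\in S_A$ be the norm of $w'$ for the extension $S_{A'}/S_A$. Then
$w\equiv 1+z \bmod JS_A$. By transitivity of norms and Lemma \ref{ci},
$$
N(w)=N^{A'}_A(N(w'))\in D^0(A).
$$
Now $(**)$ gives $N(1+z)\in D^0(R_\p(Z))$. By Lemma \ref{scale}, $J$ contains
an element outside $\p$. This is a contradiction.
\end{proof}

\section{Inseparable residue extensions}

In this section we establish the hypothesis of Proposition \ref{locglob} in the
cases not covered by Corollary \ref{lci}.

\begin{lemma}\label{embed}
Let $L/F$ be a finite extension of fields of characteristic $2$ such that $q_L$
is isotropic. Assume that $L^2\subset F$, or that $q_F$ is a Pfister neighbor.
Then $q_F$ is the restriction to a subspace of a regular form of dimension
$2m-2$ over $F$ which is hyperbolic over $L$.
\end{lemma}

\begin{proof}
An isotropic Pfister form is hyperbolic. So for a Pfister neighbor we take the
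ambient form and add hyperbolic planes. Assume now that $L^2\subset F$.

Let $m$ be even. By \ref{fields}(1), $q_L\simeq\HH\perp q'_L$ for a regular
form $q'$ over $F$. We take $q_F\perp q'$.

Let $m$ be odd, so that $q_F=q_0\perp\langle c\rangle$ with $q_0$ regular.
If $q_{0,L}$ is isotropic, put $\psi=q_0\perp\HH$. Otherwise $q_{0,L}$
represents $c$, and so contains a plane $c[1,a]$ with $a\in L$. Then
$[1,a]\simeq[1,a^2]$ and $a^2\in F$, and we put $\psi=q_0\perp c[1,a^2]$.
In both cases $\psi$ contains $q_F$, and $\psi_L$ has Witt index at least 2.
By \ref{fields}(1), $\psi_L\simeq\HH^2\perp q'_L$ for a regular form $q'$ of
dimension $m-3$ over $F$. We take $\psi\perp q'$.
\end{proof}

\begin{lemma}\label{meet}
Let $B$ be a local ring with infinite residue field $\kappa$. Let $(W,\phi)$ be
a regular quadratic space of rank $2m-2$ over $B$ which contains $V_B$ as a
direct summand, with $\phi|_{V_B}=q_B$. If $\lambda\in B^*$ and
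$\lambda\phi\simeq\phi$, then $\lambda\in D^0(B)$.
\end{lemma}

\begin{proof}
Let $g$ be a similitude of $\phi$ with multiplier $\lambda$. We first work over
an algebraic closure of $\kappa$. Write $V=H\perp U\perp\ell$, where $H$ is a
hyperbolic plane, $U$ is regular of even dimension, and $\ell$ is zero or an
anisotropic line. Then
$$
W=H\perp U\perp U'\perp H',
$$
where $U'\simeq U$, and $H'$ is respectively zero or a hyperbolic plane
containing $\ell$. Let $h_0$ be an isometry which fixes $H$, interchanges $U$
and $U'$, and, if $\ell\neq0$, moves $\ell$ to another line of $H'$. Then
$V\cap h_0V=H$. So the isometry $h=\sqrt\lambda\,h_0g^{-1}$ satisfies
$$
V+hgV=W,\qquad \phi|_{V\cap hgV}\neq0 .
$$

By the Cartan--Dieudonn\'e theorem, $h$ is a product of reflections in
anisotropic vectors $x_1,\dots,x_r$. The displayed conditions are open in
$(x_1,\dots,x_r)$. Since $\kappa$ is infinite, they can be satisfied over
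$\kappa$. Lifting the $x_i$ gives an isometry $h$ over $B$.

The map $V_B\oplus V_B\to W$, $(x,y)\mapsto x-hgy$, is surjective by Nakayama's
lemma. So its kernel is a direct summand and commutes with reduction to
$\kappa$. Hence the kernel contains a pair $(x,y)$ with $q(x)\in B^*$.
For this pair $q(x)=\lambda q(y)$.
\end{proof}

\begin{lemma}\label{quat}
Let $O$ be a henselian local ring with residue field $F$ of characteristic $2$.
Let $T$ be a finite free local $O$-algebra whose residue field $L$ is purely
inseparable over $F$ and satisfies the hypotheses of Lemma \ref{embed}. Then
$N^{T_B}_B(T_B^*)\subset D^0(B)$ for every local ring $B$ with infinite residue
field and every homomorphism $O\to B$, not necessarily local.
\end{lemma}

\begin{proof}
Take the form over $F$ given by Lemma \ref{embed}, and extend a basis of $V_F$
to a basis of its space. Lifting coefficients, we get a regular form $\phi$ of
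rank $2m-2$ over $O$ which restricts to $q_O$ on a direct summand. Over a
henselian local ring, quaternion algebras and isometries of regular forms lift
from the residue field. So \ref{fields}(2) gives
$$
\phi\perp\HH^a\simeq c_1\nu_1\perp\dots\perp c_r\nu_r\perp\HH^{a'},
\qquad c_j\in O^*,
$$
where $\nu_j$ is the norm form of a quaternion $O$-algebra $Q_j$ split by $L$.
As $T$ is henselian, $Q_j\otimes_OT\simeq M_2(T)$.

Let $w\in T_B^*$ have norm $\lambda$, and let $n$ be the rank of $T$. There is
an element of $Q_j\otimes_O T_B\simeq M_2(T_B)$ with reduced norm $w$. The
regular representation of $T$ sends it to a matrix in $GL_n(Q_{j,B})$. This
matrix has reduced norm $\lambda$: after splitting $Q_j$, this is the
transitivity of determinants.

The ring $Q_{j,B}$ is semi-local. So the matrix is a product of elementary
matrices and a matrix $\mathrm{diag}(g_j,1,\dots,1)$ \cite[V, \S9]{Bs}.
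Thus $\lambda=\nu_j(g_j)$, and multiplication by $g_j$ shows that
$\lambda\nu_j\simeq\nu_j$ over $B$. Also $\lambda\HH\simeq\HH$. Witt
cancellation for regular forms over local rings \cite[III, \S4]{Ba} gives
$\lambda\phi_B\simeq\phi_B$. We conclude by Lemma \ref{meet}.
\end{proof}

\begin{ntt}\label{weier}
We recall the henselian form of Weierstrass preparation. Let $(A,\m)$ be a
henselian local ring with residue field $k$. Let $\pi\in A[t]$ be monic with
irreducible reduction $\bar\pi$, and let $O$ be the henselization of $A[t]$ at
$(\m,\pi)$. Then $O/\m O$ is a discrete valuation ring. Call a monic polynomial
$G$ \emph{distinguished} if its reduction is a power of $\bar\pi$. In this case
$A[t]/(G)$ is zero or henselian local, so $A[t]/(G)=O/(G)$.

Every $g\in O\setminus\m O$ is a unit times a unique distinguished polynomial
$g^*$. Indeed, let $g$ be a non-unit, and choose an \'etale neighborhood
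$(E,\n)$ over which it is defined. Since $g$ is not a zero divisor on the
closed fiber at $\n$, the algebra $E/(g)$ is flat and quasi-finite over $A$
at $\n$. As $A$ is henselian, $(E/(g))_\n$ is finite free over $A$. So it is
henselian and equals $O/(g)$. Its closed fiber is $k[t]/(\bar\pi^j)$, where $j$
is the valuation of $\bar g$. By Nakayama's lemma $O/(g)=A[t]/(g^*)$, where
$g^*$ is the characteristic polynomial of $t$. Reduction modulo $\m$ shows that
$g^*/g$ is a unit.

In particular $g$ is not a zero divisor, and $(gh)^*=g^*h^*$.
\end{ntt}

\begin{prop}\label{hens}
Let $(A,\m)$ be a henselian local ring with infinite residue field $k$. Let $S$
be a finite free local $A$-algebra with residue field $L$, such that $q_L$ is
isotropic. Let $z\in S^*$ be such that $L$ is purely inseparable over
$F=k(\bar z)$. If $k$ has characteristic $2$, assume that $L^2\subset F$, or
that $q_k$ is isotropic or a Pfister neighbor. Then $N(1+tz)\in D^0(A(t))$.
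\end{prop}

\begin{proof}
Put $\zeta=-z^{-1}$ and $f(t)=N(t-\zeta)$. Then $N(1+tz)=f(t)/f(0)$. By
Lemma \ref{spec} it suffices to show that $f\in D^0(A(t))$. Let $\pi$ be a
monic lift of the minimal polynomial of $\bar\zeta$. Then $f$ is distinguished,
and $A[t]/(f)$ is henselian local with residue field $F$. If $q_F$ is
isotropic, we are done by \ref{isot} and Corollary \ref{monic}. In
characteristic different from 2 this is always the case by Springer's theorem,
since $[L:F]$ is odd. So we may assume that $L/F$ satisfies the hypotheses of
Lemma \ref{embed}.

Let $O$ be as in \ref{weier}. Its residue field is $F$. Let $B$ be the
localization of $O$ at the prime $\m O$. Write $S_O=T\times T'$, where $T$ is
the local factor corresponding to the multiplication map $L\otimes_kF\to L$.
The element $t-\zeta$ is invertible in $T'$. It is also invertible in $T_B$,
since $f\in B^*$. Lemma \ref{quat}, applied to $T$, gives
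$f\in O^*\cdot D^0(B)$. Clearing denominators and using \ref{weier}, we get
$$
f\,(d^*)^2=\prod_i q(v_i)^*,
$$
where $v_i\in V_O$, and $d$ and the $q(v_i)$ lie in $O\setminus\m O$.

It remains to show that $G=q(v)^*$ lies in $D^0(A(t))$ for every $v\in V_O$
with $q(v)\notin\m O$. Put $\Pi=G\pi$. Choose $v_0\in V_{A[t]}$ of degree less
than $\deg\Pi$ with $v_0\equiv v \bmod\Pi$. Since $k$ is infinite and $m\geq2$,
there is $w\in V_A$ such that $q(w)\in A^*$ and $\bar w$ is not in the image of
the rational curve $t\mapsto-\bar v_0(t)/\bar\Pi(t)$.

Put $v'=v_0+\Pi w$. Then $q(v')\equiv q(v) \bmod G\pi O$. Hence
$$
q(v')=q(w)\,G\,H
$$
with $H\in A[t]$ monic and $\bar H$ prime to $\bar\pi$. By the choice of $w$,
the vector $\bar v'$ does not vanish at any root of $\bar H$. So $v'$ is a
unimodular isotropic vector over $A[t]/(H)$. By Corollary \ref{monic},
$H\in D^0(A(t))$. Therefore $G\in D^0(A(t))$.
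\end{proof}

\section{The Norm Principle}

\begin{thm}\label{main}
Let $R$ be a semi-local ring, $q$ a non-singular quadratic form of rank at
least $2$ over $R$, and $S$ a finite free $R$-algebra of rank $n$. Assume that
for each prime $\q$ of $S$ containing $2$, with residue field extension $L/k$,
at least one of the following holds:
\begin{itemize}
\item[(a)] the local ring of $S\otimes_Rk$ at $\q$ is a complete intersection;
\item[(b)] the field $kL^2$ is generated over $k$ by one element;
\item[(c)] the form $q_k$ is isotropic or a Pfister neighbor.
\end{itemize}
Then
$$
N^S_R(D^i(S))\subset D^{ni}(R),\qquad i\in\mathbb Z/2 .
$$
In particular, the norm maps the group generated by the invertible values of
$q_S$ into the group generated by the invertible values of $q$.
\end{thm}

\begin{lemma}\label{stable}
The hypothesis of Theorem \ref{main} is preserved by base change, and by
passing from $S$ to a finite \'etale $S$-algebra.
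\end{lemma}

\begin{proof}
This is standard for (a) and clear for (c). For (b), let $L'/k'$ be the new
residue extension. It is separable over a compositum $k'L$. So $L'=L\cdot L'_s$,
where $L'_s$ is the separable closure of $k'$ in $L'$. Hence $k'L'^2$ is
generated over $k'$ by a generator of $kL^2$ together with separable elements.
It is simple by the Primitive Element Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $N^S_R(q(e))=q(e)^n$, it suffices to treat $i=0$.

Assume first that $q_S$ is isotropic. We check the hypothesis of
Proposition \ref{locglob}. Let $\p$ be a prime of $R$ with residue field $k$,
and let $A=R_\p(Z)$. The residue field $k(Z)$ of $A^h$ is infinite. The algebra
$S_{A^h}$ is a product of local algebras, one for each prime $\q$ over $\p$.
The norm $N(1+tz)$ is the product of the corresponding norms, so we treat each
factor separately. If (a) holds at $\q$, we use \ref{isot} and
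Corollary \ref{lci}.

In the other cases we use Proposition \ref{hens}. Our factor has residue field
$L(Z)$, and $\bar z=\sum Z_i\bar\omega_i$, where the $\bar\omega_i$ span $L$
over $k$. Distinct $k(Z)$-embeddings of $L(Z)$ into an algebraic closure differ
on $\bar z$. So $L(Z)$ is purely inseparable over $F=k(Z)(\bar z)$. This
suffices if $2\notin\q$ or if (c) holds.

Suppose (b) holds. The $\bar\omega_i^2$ span $kL^2$ over $k$. Let
$d=[kL^2:k]$ and $\eta=\sum Y_i\bar\omega_i^2$. The determinant of
$1,\eta,\dots,\eta^{d-1}$ in a basis of $kL^2$ is a polynomial in $Y$. It is
non-zero because $kL^2/k$ is simple, and it stays non-zero after the
substitution $Y_i=Z_i^2$. So $\bar z^2$ generates $(kL^2)(Z)$ over $k(Z)$.
Hence $L(Z)^2\subset F$, and Proposition \ref{hens} applies again. We have
proved that $N^S_R(S^*)\subset D^0(R)$ when $q_S$ is isotropic.

Now let $q_S$ be arbitrary. Let $X$ be the coordinates on the free $R$-module
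$V_S$. Put $R'=R(X)$ and $S'=S_{R'}$, and let $x\in V_{S'}$ be the generic
vector. By the choice of $e$, both $q(x)$ and $b(x,e)^2-4q(x)q(e)$ are non-zero
modulo each maximal ideal of $S'$. So
$$
T=S'[y]/\bigl(q(x+ye)\bigr)
$$
is a quadratic \'etale extension of $S'$. The vector $x+ye$ is unimodular and
isotropic over $T$, and $N^T_{S'}(y)=q(x)/q(e)$. By Lemma \ref{stable} the
isotropic case applies to $T/R'$. We obtain
$$
N^{S'}_{R'}\bigl(q(x)q(e)\bigr)=q(e)^{2n}N^T_{R'}(y)\in D^0(R(X)).
$$
The left hand side is a polynomial in $X$. By Lemma \ref{spec} we may
specialize $x$ to any vector of $V_S$ with invertible value. This proves the
Theorem.
\end{proof}

\begin{cor}\label{cases}
The Norm Principle holds for a finite free extension $S/R$ of semi-local rings
in each of the following cases:
\begin{itemize}
\item[(1)] the fibers of $S/R$ are locally complete intersections, for instance
$S/R$ is simple;
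\item[(2)] in each residue extension $L/k$ of characteristic $2$, if there are
any, all squares of $L$ are separable over $k$;
\item[(3)] $S$ has rank less than $48$;
\item[(4)] $q$ is a Pfister neighbor at each prime containing $2$, for instance
$q$ has rank at most $3$ or is a quaternion or octonion norm;
\item[(5)] $q$ is extended from a non-singular form over a ring whose residue
fields at all primes containing $2$ are perfect, such as a number ring.
\end{itemize}
\end{cor}

\begin{proof}
Cases (1), (2) and (4) give (a), (b) and (c) respectively. Case (5) gives (c):
over a perfect field of characteristic 2, a form of rank at least 3 is
isotropic, and a regular form of rank 2 is a Pfister neighbor.

For (3), suppose that (a) and (b) both fail at $\q$. Since $kL^2/k$ is not
simple, $[kL^2:k]\geq4$. Then $L/k$ is not simple either, so $[L:kL^2]\geq4$.
An Artinian local ring which is not a complete intersection has length at
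least 3. Hence $n\geq3\cdot16$.
\end{proof}

\begin{rem}\label{open}
We do not know whether the hypothesis of Theorem \ref{main} can be dropped.
Conditions (b) and (c) serve to produce the form of Lemma \ref{embed}, and we
have no substitute for it when $L$ has higher exponent over $k(\bar z)$.
A smallest case not covered has $L=k(\sqrt[4]{a},\sqrt[4]{c})$ of degree 16
and fiber $L[u,v]/(u,v)^2$.
\end{rem}

\begin{rem}\label{nonflat}
The Theorem is false for finite extensions of normal local domains which are
not flat. Let $k=\mathbb F_2(a,c)$, and let $q$ be the anisotropic form
$[1,a]\perp c[1,a]$. Let $S$ be the local ring of
$k[x_1,\dots,x_4,y_1,\dots,y_4]$ at the prime generated by the $x_i-y_i$. Let
$R$ be the ring of invariants of the involution interchanging $x$ and $y$.

An invariant polynomial restricts on the diagonal to a polynomial in the
$X_i=x_i^2$, and $x_iy_i$ restricts to $X_i$. So the residue field of $R$ is
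$k(X)$. The extension is \'etale away from the closed point. Hence both (b) and
(c) hold at all primes.

The norm $q(x)q(y)$ of the unit $q(x)$ has residue $q(x)^2=\rho(X)$, where
$\rho=[1,a^2]\perp c^2[1,a^2]$ is hyperbolic. The hypersurface $\rho=0$ is
integral and rational, so $q$ is anisotropic over its function field. Thus
every non-zero value of $q$ over $k(X)$ has even $\rho$-adic valuation.
Therefore $q(x)q(y)$ is not a product of values of $q$ over $R$.
\end{rem}

\section{Transfers for the spinor norm}

\begin{ntt}
For a semi-local ring $B$, the image of the spinor norm
$S\Gamma_q(B)\to B^*$ on the special Clifford group is $D^0(B)$
(see \cite{GN}). So the cokernel $\mathcal F(B)=B^*/D^0(B)$ is identified with
the kernel of $H^1_{fppf}(B,Spin_q)\to H^1_{fppf}(B,S\Gamma_q)$. Transfers on
$\mathcal F$ are the main tool in the treatment of the Grothendieck--Serre
conjecture for $Spin_q$ in \cite{Za,OPZ}.
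\end{ntt}

\begin{thm}
Let $S/R$ be as in Theorem \ref{main}. Then the norm induces a homomorphism
$\mathcal F(S)\to\mathcal F(R)$, compatible with semi-local base change. If $n$
is odd, then $\mathcal F(R)\to\mathcal F(S)$ is split injective.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma \ref{stable}.
The composite $\mathcal F(R)\to\mathcal F(S)\to\mathcal F(R)$ is the $n$-th
power map. For odd $n$ it is the identity, since $D^0(R)$ contains the squares.
\end{proof}

\end{document}
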